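\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{mathrsfs}
\usepackage{tikz-cd}

\newcommand{\C}{\mathcal{C}}
\newcommand{\nang}{\mathscr{N}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\title{The higher octahedral axiom by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bergh and Thaule proved that a pre-$n$-angulated category satisfies
  the mapping cone axiom if and only if it satisfies their higher
  octahedral axiom.  We give a short proof, in which both implications
  come from one fact: up to trivial summands, the octahedral sequence
  is an iterated mapping cone.  The only tool is the cancellation of an
  invertible entry in a complex.  For $n = 3$, the equivalence with the
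  classical octahedral axiom follows as well.
\end{abstract}

\subjclass[2020]{18G80}
\keywords{$n$-angulated categories, octahedral axiom, mapping cone}

\maketitle

\section{Introduction}
Verdier's octahedral axiom \cite{Verdier} compares the cones of two
composable morphisms with the cone of their composite.  Neeman
\cite{N1,N2} showed that one may instead ask every commutative square
to extend to a morphism of triangles whose mapping cone is a triangle.
Geiss, Keller and Oppermann \cite{GKO} adopted this second form as the
last axiom, (N4), for $n$-angulated categories.  Bergh and Thaule
\cite[Theorem 4.4]{BT} then found an octahedral axiom (N4*) for every
$n$, and proved that it is equivalent to (N4) in the presence of the
other axioms.  Recent examples show that those other axioms do not
imply (N4), see \cite{CILLSZ,HHZ}.

The proof in \cite{BT} is a computation with large diagrams.  One
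implication exhibits two sequences as retracts of mapping cones.  The
other constructs three auxiliary $n$-angles, applies (N4*), and solves
for the entries of the resulting morphisms in order to recognize a
mapping cone.  Lin and Zheng \cite{LZ} clarified the picture by means
of an intermediate axiom on homotopy cartesian diagrams, and He and Li
\cite{HL} treated right $n$-angulated categories.  These papers also
work with explicit diagrams of matrices.

In this note, we avoid those computations by working throughout modulo
trivial summands.  Write $\sim$ for isomorphism up to such summands.
For the three $n$-angles $A_\bullet, B_\bullet, C_\bullet$ in (N4*),
cancelling identity entries gives
\begin{equation*}
  \Cone(\varphi \colon A_\bullet \to B_\bullet) \sim D_\bullet,
  \qquad
  \Cone(\theta \colon D_\bullet \to C_\bullet) \sim E_\bullet,
\end{equation*}
where $D_\bullet$ is a reduced form of the first cone and $E_\bullet$
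is the octahedral sequence.  If (N4) holds, we choose $\varphi$ and
$\theta$ so that both cones are $n$-angles, and obtain (N4*).  For the
converse, we use the same two relations with $C_\bullet \sim 0$.  They
then say that $E_\bullet$ is a rotation of $\Cone(\varphi)$ up to
trivial summands, and every instance of (N4) reduces to this case.  No
retraction has to be written down, no entry has to be solved for, and
small values of $n$ need no separate treatment.

Several ingredients are not ours.  The two successive uses of (N4), the
sequence $D_\bullet$, the morphism $\theta$, and the three trivial
summands used in the converse all occur in \cite[Section 4]{BT}.  Our
signs for $D_\bullet$ are those of \cite{LZ}, where it is split off
from the cone and where $\theta$ is used to explain (N4*).  The
cancellation lemma is the standard Gaussian elimination for complexes,
cf.\ \cite[Lemma 4.2]{BN}.  What we add is that this lemma performs
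every splitting, and that the converse then follows from the same
relations as the direct implication.  We prove everything from the
axioms.

Section \ref{sec:axioms} fixes notation and states the axioms of
\cite{GKO}, and Section \ref{sec:trivial} contains the cancellation
lemma.  The equivalence is proved in Section \ref{sec:N4}.  Section
\ref{sec:example} displays the cancellation for $n = 4$.

\section{The Axioms}
\label{sec:axioms}
Let $\Sigma$ be an automorphism of an additive category $\C$, and let
$n \geq 3$.  An \emph{$n$-$\Sigma$-sequence} $A_\bullet$ is a diagram
\begin{equation*}
  A_1 \xrightarrow{\alpha_1} A_2 \xrightarrow{\alpha_2} \cdots
  \xrightarrow{\alpha_{n-1}} A_n \xrightarrow{\alpha_n} \Sigma A_1
\end{equation*}
in $\C$.  The maps in $B_\bullet, C_\bullet, D_\bullet, E_\bullet$ are
called $\beta_i, \gamma_i, \delta_i, \varepsilon_i$.  As in \cite{GKO},
we extend sequences periodically, by $A_{i+n} = \Sigma A_i$ and
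$\alpha_{i+n} = \Sigma\alpha_i$ for $i \in \mathbb{Z}$.  A change made
in one position is understood to be repeated periodically.  We call
$A_\bullet$ a \emph{complex} if $\alpha_{i+1}\alpha_i = 0$ for all $i$.
Its \emph{left rotation} is the sequence with maps $\alpha_2, \dots,
\alpha_n, (-1)^n\Sigma\alpha_1$.  We write $T_i(U)$ for the
\emph{trivial} complex which has $U \xrightarrow{1} U$ in positions
$i, i+1$, and is zero in the other positions modulo $n$.

A \emph{morphism} $\varphi \colon A_\bullet \to B_\bullet$ consists of
maps $\varphi_i \colon A_i \to B_i$ with $\varphi_{i+n} =
\Sigma\varphi_i$ and $\varphi_{i+1}\alpha_i = \beta_i\varphi_i$.  Its
\emph{mapping cone} $\Cone(\varphi)$ has $i$th map
\begin{equation*}
  A_{i+1} \oplus B_i
  \xrightarrow{\sm{-\alpha_{i+1} & 0\\ \varphi_{i+1} & \beta_i}}
  A_{i+2} \oplus B_{i+1},
\end{equation*}
and is a complex when $A_\bullet$ and $B_\bullet$ are.  A \emph{square}
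from $A_\bullet$ to $B_\bullet$ is a pair $(\varphi_1,\varphi_2)$ with
$\varphi_2\alpha_1 = \beta_1\varphi_1$, and a \emph{completion} of it
is a morphism with these first two components.

A \emph{pre-$n$-angulation} is a collection $\nang$ of
$n$-$\Sigma$-sequences, called \emph{$n$-angles}, subject to the
following axioms.
\begin{itemize}
\item[\textbf{(N1)}]
  \begin{itemize}
  \item[(a)] Direct sums, direct summands and isomorphic copies of
    $n$-angles are $n$-angles.
  \item[(b)] $T_1(U)$ is an $n$-angle for every object $U$.
  \item[(c)] Every morphism in $\C$ is the first map of an $n$-angle.
  \end{itemize}
\item[\textbf{(N2)}] A sequence is an $n$-angle precisely when its left
  rotation is one.
\item[\textbf{(N3)}] Every square between $n$-angles has a completion.
\end{itemize}
Following Neeman, we call a morphism of $n$-angles \emph{good} if its
mapping cone is an $n$-angle.  The mapping cone axiom reads as follows.
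\begin{itemize}
\item[\textbf{(N4)}] Every square between $n$-angles has a good
  completion.
\end{itemize}

From now on, $\nang$ is a pre-$n$-angulation.  By (N1) and (N2), every
$T_i(U)$ is an $n$-angle.  Moreover, every $n$-angle $A_\bullet$ is a
complex.  Indeed, completing the square $(1,\alpha_1)$ from $T_1(A_1)$
to $A_\bullet$ gives $\alpha_2\alpha_1 = 0$, and rotation gives the
other relations.

\section{Trivial Summands}
\label{sec:trivial}
Call a complex \emph{split} if it is isomorphic to a finite direct sum
of trivial complexes.  Write $X_\bullet \sim Y_\bullet$ if $X_\bullet
\oplus S_\bullet \cong Y_\bullet \oplus S'_\bullet$ for some split
$S_\bullet$ and $S'_\bullet$.  This is an equivalence relation, and by
(N1)(a),
\begin{center}
  \emph{if $X_\bullet \sim Y_\bullet$ and one of them is an $n$-angle,
    then so is the other.}
\end{center}

\begin{lemma}
  \label{lem:cancel}
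  Let $X_\bullet$ be a complex whose $i$th map is $\sm{a & b\\ c & u}
  \colon P \oplus U \to Q \oplus V$, with $u$ invertible.  Form
  $X'_\bullet$ by deleting $U$ and $V$, deleting the corresponding row
  and column of the two adjacent maps, and taking $a - bu^{-1}c$ as the
  $i$th map.  Then $X'_\bullet$ is a complex, and $X_\bullet \sim
  X'_\bullet$.
\end{lemma}

\begin{proof}
  Change coordinates by $\sm{1 & 0\\ u^{-1}c & 1}$ on $P \oplus U$ and
  by $\sm{1 & -bu^{-1}\\ 0 & 1}$ on $Q \oplus V$.  The $i$th map
  becomes $\sm{a - bu^{-1}c & 0\\ 0 & u}$.  The $P$-row of the
  preceding map and the $Q$-column of the following map are unchanged.
  The $U$-row of the former and the $V$-column of the latter are now
  zero, because we still have a complex and $u$ is invertible.  Hence
  $X_\bullet \cong X'_\bullet \oplus T_i(U)$.
\end{proof}

We refer to this as \emph{cancelling} $u$.  If $b = 0$ or $c = 0$, it
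amounts to deleting $U$ and $V$.

As a first application, let $\varphi \colon A_\bullet \to B_\bullet$ be
a morphism of complexes with $\varphi_1 = 1$.  The $n$th map of its
cone is $\sm{-\Sigma\alpha_1 & 0\\ 1 & \beta_n}$.  Cancelling the entry
$1$ leaves the \emph{reduced cone} $R(\varphi)$:
\begin{equation*}
  A_2 \xrightarrow{\sm{-\alpha_2\\ \varphi_2}} A_3 \oplus B_2
  \to \cdots \to A_n \oplus B_{n-1}
  \xrightarrow{\sm{\varphi_n & \beta_{n-1}}} B_n
  \xrightarrow{\Sigma\alpha_1 \circ \beta_n} \Sigma A_2.
\end{equation*}
Its maps in positions $2, \dots, n-2$ are those of $\Cone(\varphi)$.
Thus $R(\varphi)$ is a complex, and
\begin{equation}
  \label{eq:reduced}
  \Cone(\varphi) \sim R(\varphi).
\end{equation}
The second application says that cones ignore split summands.

\begin{lemma}
  \label{lem:split}
  Let $f \colon A_\bullet \oplus S_\bullet \to B_\bullet \oplus
  S'_\bullet$ be a morphism of complexes, with $S_\bullet$ and
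  $S'_\bullet$ split, and let $\varphi \colon A_\bullet \to B_\bullet$
  be its component.  Then $\Cone(f) \sim \Cone(\varphi)$.
\end{lemma}

\begin{proof}
  Remove the trivial summands one at a time.  A trivial summand of the
  source contributes an entry $-1$ to the cone, with zeros elsewhere in
  its row.  A trivial summand of the target contributes an entry $1$,
  with zeros elsewhere in its column.  In either case, cancelling the
  entry just deletes the summand.
\end{proof}

\section{Axioms (N4) and (N4*)}
\label{sec:N4}
We now state the higher octahedral axiom of \cite{BT}, with its
original signs.

\begin{itemize}
\item[\textbf{(N4*)}] Let $A_\bullet, B_\bullet, C_\bullet$ be
  $n$-angles whose first maps are
  \begin{equation*}
    A_1 \xrightarrow{\alpha_1} A_2, \qquad
    A_1 \xrightarrow{\beta_1 = \varphi_2\alpha_1} B_2, \qquad
    A_2 \xrightarrow{\gamma_1 = \varphi_2} B_2.
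  \end{equation*}
  Then there are a completion $\varphi \colon A_\bullet \to B_\bullet$
  of $(1,\varphi_2)$ and maps
  \begin{equation*}
    \psi_{2i-5} \colon B_i \to C_i \quad (3 \leq i \leq n), \qquad
    \psi_{2i-4} \colon A_{i+1} \to C_i \quad (3 \leq i \leq n-1)
  \end{equation*}
  such that $\gamma_n\psi_{2n-5} = \Sigma\alpha_1 \circ \beta_n$ and
  the following sequence $E_\bullet$ is an $n$-angle.  Its objects are
  $E_i = A_{i+2} \oplus B_{i+1} \oplus C_i$ for $1 \leq i \leq n$, and
  its maps are
  \begin{equation*}
    \varepsilon_1 = \begin{bmatrix} \alpha_3\\ \varphi_3 \end{bmatrix},
    \quad
    \varepsilon_i =
    \begin{bmatrix}
      -\alpha_{i+2} & 0 & 0\\
      (-1)^i\varphi_{i+2} & -\beta_{i+1} & 0\\
      \psi_{2i-2} & \psi_{2i-3} & \gamma_i
    \end{bmatrix}
    \ (2 \leq i \leq n-1),
    \quad
    \varepsilon_n = \Sigma\alpha_2 \circ \gamma_n.
  \end{equation*}
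  Here every summand $A_j$, $B_j$ or $C_j$ with $j \notin \{3, \dots,
  n\}$ is omitted, along with its rows and columns.
\end{itemize}

Let $A_\bullet, B_\bullet, C_\bullet$ be as in the axiom, let $\varphi$
be any completion of $(1,\varphi_2)$, and put $D_\bullet = R(\varphi)$.
Choosing the maps $\psi_j$ is the same as choosing maps $\theta_i
\colon D_i \to C_i$ for $3 \leq i \leq n$, by the rule
\begin{equation}
  \label{eq:theta}
  \theta_i = \sm{(-1)^i\psi_{2i-4} & \psi_{2i-5}}
  \quad (3 \leq i \leq n-1), \qquad \theta_n = \psi_{2n-5}.
\end{equation}
We also put $\theta_1 = 1 \colon A_2 \to A_2$ and $\theta_2 = \sm{0 &
  1} \colon A_3 \oplus B_2 \to B_2$.  Then $(\theta_1,\theta_2)$ is a
square from $D_\bullet$ to $C_\bullet$.  The relation
$\gamma_n\psi_{2n-5} = \Sigma\alpha_1 \circ \beta_n$ in (N4*) becomes
\begin{equation}
  \label{eq:last}
  \gamma_n\theta_n = \delta_n,
\end{equation}
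which is the last of the $n$ conditions for $\theta$ to be a morphism.
Both implications rest on the next lemma.

\begin{lemma}
  \label{lem:key}
  If $\theta \colon D_\bullet \to C_\bullet$ is a morphism, then
  $\Cone(\theta) \sim E_\bullet$.
\end{lemma}

\begin{proof}
  By \eqref{eq:reduced} we have $\Cone(\theta) \sim R(\theta)$.  The
  first map of $R(\theta)$ is $\sm{-\delta_2\\ \theta_2} \colon A_3
  \oplus B_2 \to D_3 \oplus B_2$, with bottom row $\sm{0 & 1}$.
  Cancelling this entry $1$ just deletes the two copies of $B_2$.  What
  remains has the objects of $E_\bullet$, and the maps
  \begin{equation*}
    \begin{bmatrix} \alpha_3\\ -\varphi_3 \end{bmatrix},
    \qquad
    \begin{bmatrix}
      \alpha_{i+2} & 0 & 0\\
      -\varphi_{i+2} & -\beta_{i+1} & 0\\
      (-1)^{i+1}\psi_{2i-2} & \psi_{2i-3} & \gamma_i
    \end{bmatrix}
    \ (2 \leq i \leq n-1),
    \qquad
    -\Sigma\alpha_2 \circ \gamma_n,
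  \end{equation*}
  with the same omissions as in (N4*).  Multiplying $A_3$ by $-1$, and
  $A_j$ by $(-1)^{j+1}$ for $4 \leq j \leq n$, is an isomorphism from
  this complex to $E_\bullet$.
\end{proof}

We begin with the passage from mapping cones to octahedra.

\begin{theorem}
  \label{thm:forward}
  A pre-$n$-angulation which satisfies \emph{(N4)} satisfies
  \emph{(N4*)}.
\end{theorem}

\begin{proof}
  Choose a good completion $\varphi$ of $(1,\varphi_2)$.  Then
  $D_\bullet = R(\varphi)$ is an $n$-angle by \eqref{eq:reduced}, so
  the square $(\theta_1,\theta_2)$ has a good completion $\theta$.
  Define the $\psi_j$ by \eqref{eq:theta}.  Since $\theta$ is a
  morphism, \eqref{eq:last} holds, and $E_\bullet$ is an $n$-angle by
  Lemma \ref{lem:key}.
\end{proof}

For the converse, we use the same lemma with $C_\bullet$ split.

\begin{theorem}
  \label{thm:converse}
  A pre-$n$-angulation which satisfies \emph{(N4*)} satisfies
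  \emph{(N4)}.
\end{theorem}

\begin{proof}
  Let $(\varphi_1,\varphi_2)$ be a square between $n$-angles
  $A_\bullet$ and $B_\bullet$.  Suppose first that $\varphi_1$ is
  invertible, and that $\varphi_2$ is the composite of an isomorphism
  $A_2 \cong K \oplus B_2$ with the projection onto $B_2$.  Replacing
  $A_\bullet$ by an isomorphic $n$-angle, we may assume that $\varphi_1
  = 1$ and that $\varphi_2$ is this projection.  It is then the first
  map of the split $n$-angle $C_\bullet = T_0(K) \oplus T_1(B_2)$, in
  which $C_3, \dots, C_{n-1}$ are zero and $\gamma_n$ is a
  monomorphism.

  Apply (N4*) to obtain $\varphi$ and the $\psi_j$, hence $D_\bullet$
  and $\theta$.  Then $\theta$ is a morphism.  Indeed, the equation
  $\theta_{i+1}\delta_i = \gamma_i\theta_i$ holds for $i = 1$ by
  construction, for $2 \leq i \leq n-2$ because $C_{i+1} = 0$, and for
  $i = n$ by \eqref{eq:last}.  It holds for $i = n-1$ because the
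  monomorphism $\gamma_n$ annihilates both sides:
  $\gamma_n\theta_n\delta_{n-1} = \delta_n\delta_{n-1} = 0$ and
  $\gamma_n\gamma_{n-1} = 0$.  Lemmas \ref{lem:key} and \ref{lem:split}
  now give
  \begin{equation*}
    E_\bullet \sim \Cone(\theta) \sim \Cone(D_\bullet \to 0).
  \end{equation*}
  The last complex has maps $-\delta_2, \dots, -\delta_n,
  -\Sigma\delta_1$, and multiplying its $n$ objects by alternating
  signs identifies it with the left rotation of $D_\bullet$.  So
  $D_\bullet$ is an $n$-angle by (N2), and $\varphi$ is good by
  \eqref{eq:reduced}.

  For an arbitrary square $(\varphi_1,\varphi_2)$, consider the
  following square from $A_\bullet \oplus T_1(B_1) \oplus T_2(B_2)$ to
  $B_\bullet \oplus T_0(A_1)$:
  \begin{equation*}
    \begin{tikzcd}[ampersand replacement=\&, column sep=5em, row sep=3em]
      A_1 \oplus B_1
      \arrow[r, "{\sm{\alpha_1 & 0\\ 0 & 1\\ 0 & 0}}"]
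      \arrow[d, "{\sm{\varphi_1 & 1\\ 1 & 0}}"']
      \& A_2 \oplus B_1 \oplus B_2
      \arrow[d, "{\sm{\varphi_2 & \beta_1 & 1}}"]\\
      B_1 \oplus A_1
      \arrow[r, "{\sm{\beta_1 & 0}}"]
      \& B_2.
    \end{tikzcd}
  \end{equation*}
  The left map is invertible, and the right map is an automorphism
  followed by the projection onto $B_2$.  By the first case, this
  square has a good completion $f$.  The component $A_\bullet \to
  B_\bullet$ of $f$ completes $(\varphi_1,\varphi_2)$, and it is good
  by Lemma \ref{lem:split}.
\end{proof}

Together, the two results are the theorem of Bergh and Thaule.

\begin{theorem}
  \label{thm:main}
  Let $\nang$ be a collection of $n$-$\Sigma$-sequences for which
  \emph{(N1)}, \emph{(N2)} and \emph{(N3)} hold.  Then \emph{(N4)}
  holds for $\nang$ if and only if \emph{(N4*)} does.
\end{theorem}

The proof of Theorem \ref{thm:forward} gives a little more than (N4*).
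The reduced cone $R(\varphi)$ is an $n$-angle, and restricting the
equations $\theta_{i+1}\delta_i = \gamma_i\theta_i$ to the summands
$B_i$ shows, together with $\gamma_1\alpha_1 = \beta_1$, that
\begin{equation*}
  (\alpha_1, 1, \psi_1, \psi_3, \dots, \psi_{2n-5}) \colon
  B_\bullet \to C_\bullet
\end{equation*}
is a morphism.  By Theorem \ref{thm:converse}, adding either or both of
these properties to (N4*) gives an equivalent axiom.  This recovers the
stronger forms considered in \cite{BT,ABT,LZ}.  When $n = 3$, Verdier's
axiom (TR4) is (N4*) with the extra condition $\psi_1\beta_2 =
\gamma_2$, which is part of the second property.  Hence
\begin{equation*}
  \text{(N4)} \implies \text{(TR4)} \implies \text{(N4*)} \implies
  \text{(N4)},
\end{equation*}
and the three axioms are equivalent, without appeal to \cite{N1}.

\section{An example: the case $n = 4$}
\label{sec:example}
To illustrate the signs, we write out Lemma \ref{lem:key} for $n = 4$.
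Here $D_\bullet$ is
\begin{equation*}
  A_2 \xrightarrow{\sm{-\alpha_2\\ \varphi_2}} A_3 \oplus B_2
  \xrightarrow{\sm{-\alpha_3 & 0\\ \varphi_3 & \beta_2}} A_4 \oplus B_3
  \xrightarrow{\sm{\varphi_4 & \beta_3}} B_4
  \xrightarrow{\Sigma\alpha_1 \circ \beta_4} \Sigma A_2,
\end{equation*}
and $\theta = \left(1, \sm{0 & 1}, \sm{-\psi_2 & \psi_1},
  \psi_3\right)$.  The reduced cone $R(\theta)$ is therefore
\begin{equation*}
  A_3 \oplus B_2
  \xrightarrow{\sm{\alpha_3 & 0\\ -\varphi_3 & -\beta_2\\ 0 & 1}}
  A_4 \oplus B_3 \oplus B_2
  \xrightarrow{\sm{-\varphi_4 & -\beta_3 & 0\\
      -\psi_2 & \psi_1 & \gamma_2}}
  B_4 \oplus C_3
  \xrightarrow{\sm{\psi_3 & \gamma_3}} C_4
  \xrightarrow{\sm{-\Sigma\alpha_2 \circ \gamma_4\\
      \Sigma\varphi_2 \circ \gamma_4}}
  \Sigma A_3 \oplus \Sigma B_2.
\end{equation*}
Deleting the copies of $B_2$, and multiplying $A_3$ and $A_4$ by $-1$,
leaves the sequence of (N4*):
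\begin{equation*}
  A_3 \xrightarrow{\sm{\alpha_3\\ \varphi_3}} A_4 \oplus B_3
  \xrightarrow{\sm{\varphi_4 & -\beta_3\\ \psi_2 & \psi_1}}
  B_4 \oplus C_3
  \xrightarrow{\sm{\psi_3 & \gamma_3}} C_4
  \xrightarrow{\Sigma\alpha_2 \circ \gamma_4} \Sigma A_3.
\end{equation*}

\end{document}
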